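# Higher order super-twisting without chattering for perturbed chains of integrators with unknown actuator and sensor lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher Order Super-Twisting (HOST) controllers reject a Lipschitz perturbation exactly, in finite time and with a continuous control, but they chatter when the loop contains unmodeled lags. We show that this loss of exactness can be avoided. We construct one output feedback, with Lipschitz control and a variable sampling step, which remains exact for a chain of integrators placed between unknown actuator and sensor lags. Besides bounds on the rates of the uncertainties, it needs only an upper bound on the total order and a lower bound on the damping of the lags. The relative degree, the time constants and the invertible, time-varying input matrix are unknown. For a constant input matrix, we also determine up to a constant factor the best accuracy that any causal controller can achieve under sampling, delay and noise. Our controller attains it on every such plant, without knowing the plant, the delay or the noise level.

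## I. Introduction

Sliding mode control is used on uncertain plants because it cancels a matched perturbation exactly and in finite time. Its price is *chattering*. A real loop contains an actuator and a sensor which the model ignores. They raise the relative degree, and the sliding motion gives way to a sustained oscillation. Higher order sliding modes, and the super-twisting algorithm in particular [2], were introduced to counter this effect by making the control continuous.

Continuous algorithms now exist for every relative degree $r$. Kamal et al. [3] proposed a HOST algorithm. Chitour, Harmouche and Laghrouche [1] gave a homogeneous one, with a Lyapunov proof for arbitrary $r$, when the control gain is positive and varies little. Discontinuous integral controllers [4] and barrier-function adaptation [5] followed. Multivariable designs for $r=1$ ask that the input matrix have a positive definite symmetric part [6] or lie in a known polytope of full-rank matrices [7]. For $r=1,2$, discretizations with the optimal accuracy $h^{r+1}$ in the sampling period $h$ are given in [8], [9].

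Continuity of the control has not, however, removed chattering. Frequency-domain analysis shows that super-twisting oscillates in the presence of an actuator [10], sometimes more than a relay does [11]. For an actuator with time constant $\mu$, homogeneity guarantees an error of order $\mu^{r+1}$ [12], [13], and this bound does not vanish with the sampling period and the noise.

The known remedies are partial. An asymptotic observer suppresses the oscillation but gives up exact rejection [14]. Including the lags in the model requires their order and a range for their high-frequency gain. The practical relative degree approach [15] gives approximate regulation. Unknown control directions have been treated when the relative degree is known [16], [17]. Universal adaptive stabilizers [18] need very little information, but do not provide exact rejection. To our knowledge, beyond total relative degree two, no controller was known to stay exact under unknown parasitic lags.

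The present paper provides one. We consider $z^{(r)}=\Gamma(t)p+\varphi(t)$ in $\mathbb R^m$, where $p$ is the output of an actuator and $z$ is measured through a sensor. Both devices are cascades of first and second order lags with arbitrary time constants. No sign or bound is assumed on $\Gamma$ or $\Gamma^{-1}$. A single controller has the following properties.

1. With exact measurements, it drives $z,\dots,z^{(r)}$ to zero in finite time (Theorem 1). As the sampling period and the noise tend to zero, with the lags *fixed*, every limit motion satisfies $z\equiv0$ after a finite time (Corollary 1).
2. Let $s$ be the time scale set by sampling, noise and input errors. After a finite time,
$$|\Gamma^{-1}z|\le CL\,s^{r+1}\prod_{\text{actuator lags}}\frac{s}{s+|\mu|},$$
where $L$ is the Lipschitz constant of the equivalent control and $C$ does not depend on the plant (Theorem 2). The lags thus improve the accuracy instead of limiting it.
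3. For constant $\Gamma$, no causal controller improves on this by more than a constant factor, even if it knows the plant (Theorem 3).

The controller repeats a cycle: it probes the plant, fits a model to normalized data, steers, and tests the outcome. It then shrinks or enlarges its time scale. Several ingredients are borrowed: zooming from quantized control [19], variable steps from [20], and alternating estimation and control phases from [21]. The new ingredients are a family of dilations under which all chains with lags form a precompact family of stabilizable and detectable systems, and an estimate which remains valid when the data are dominated by noise.

The results have two limitations. Zeros in the parasitic dynamics are covered only with the classical accuracy (Remark 4). The tuning constants come from a compactness argument and are not computed.

Section II defines the controller, studies the pure chain, and then treats the perturbed chain, first with exact measurements and then in general. It ends with the lower bound. Section III applies the results to the fourth order example of [1].

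**Notations.** We write $|\cdot|$ for the Euclidean norm on $\mathbb C^m$ and for the induced matrix norm. For $\xi\in(\mathbb C^m)^n$, we set $|\xi|=\max_i|\xi_i|$. The canonical basis vectors are $e_i$, and $J_n$ is the nilpotent Jordan block with ones above the diagonal. The time derivative is $D$, and $q$ is the forward shift, $qy_k=y_{k+1}$.

## II. Higher order super-twisting feedback for a chain of integrators with unknown lags

### A. The plants and the controller

Fix integers $m\ge1$, $N\ge2$ and real numbers $\zeta\in(0,1]$, $L>0$, $\nu\ge0$. A *lag polynomial* is a real polynomial $a(D)=\prod(1+\mu D)$, possibly equal to $1$, whose complex time constants satisfy $\operatorname{Re}\mu\ge\zeta|\mu|>0$. For $s>0$, set
$$G_a(s)=\prod\frac{s}{s+|\mu|}.$$

**Definition 1.** An *admissible plant* is a system, with signals in $\mathbb R^m$, of the form
$$a(D)p=u+\varepsilon,\qquad z^{(r)}=\Gamma(t)p+\varphi(t),\qquad b(D)\bar z=z,\qquad y=\bar z+\Gamma(t)\eta, \tag{1}$$
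such that:

- $a,b$ are lag polynomials, $r\ge1$, and $n:=r+\deg a+\deg b+1\le N$;
- $\Gamma$ is locally Lipschitz with invertible values, and $|\Gamma^{-1}\dot\Gamma|\le\nu$ almost everywhere;
- $\Gamma^{-1}\varphi$ is of class $C^{\deg a}$, and the equivalent control $w:=-a(D)(\Gamma^{-1}\varphi)$ is $L$-Lipschitz.

Only $y$ is measured. The signal $\varepsilon$ is a measurable input error and $\eta$ is a noise. If $h\ge0$ is the smallest sampling step allowed, we say that *the errors have level $s>0$* when, at all times,
$$h\le s,\qquad|\varepsilon|\le Ls,\qquad|\eta|\le Ls^{r+1}G_a(s)G_b(s). \tag{2}$$
They then have every larger level as well.

**Remark 1.** If $\varepsilon=0$, then $z\equiv0$ forces $u=w$. Lipschitz continuity of $w$ is therefore necessary for exact rejection by a Lipschitz control. For $m=1$ and $a=b=1$, Definition 1 covers the plants of [1, Theorem 2 and Proposition 1], with no restriction on the ratio of the bounds on the gain. It does not cover in general an unbounded $\varphi$ combined with a varying gain, as in [1, Theorem 3].

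The controller has three design constants: $K\ge1$, a power of two $\ell$, and $\delta\in(0,1)$. Set
$$T_0=2N(m+1),\quad T=T_0+2\ell,\quad \kappa=\ell^{-4N},\quad\Lambda=\ell^{5N},\quad M=L/\delta,\quad\bar\tau=\delta/\nu,$$
with $\bar\tau=\infty$ if $\nu=0$.

**Definition 2.** The controller starts at $t_0=0$ with any $u(0)$ and any positive *scale* $\sigma_0\ge h$. Cycle $j$ has scale $\sigma_j$, has step $\tau=\min(\sigma_j,\bar\tau)$, and ends at $t_{j+1}=t_j+T\tau$. It reads $y_k=y(t_j+k\tau)$ for $0\le k\le T$. The control is continuous, with
$$\dot u=\frac{M\sigma_j}{\tau}\,v_k\quad\text{on }(t_j+k\tau,\ t_j+(k+1)\tau).$$
The vectors $v_k\in\mathbb R^m$ and the next scale are chosen as follows.

1. *Probing.* Take $v_{2Ni}=e_i$ for $1\le i\le m$, and $v_k=0$ for the other $k<T_0$. Let $Y=(\sum_{k\le T_0}y_ky_k^T)^{1/2}$. If $Y$ is singular, the remaining $v_k$ are zero and the cycle *fails*. Otherwise put $\tilde y_k=Y^{-1}y_k$.

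2. *Fitting.* Minimize
$$\max_{0\le k\le T_0-N}|\hat\alpha(q)\tilde y_k-\hat\beta(q)v_k|.$$
Here $\hat\alpha$ ranges over the real monic polynomials of degree $N$ whose coefficients have absolute sum at most $2^N$, and $\hat\beta$ over the real $m\times m$ matrix polynomials of degree less than $N$.

3. *Steering.* Call $v$ *allowed* if it has the above values for $k<T_0$, satisfies $|v_k|\le K$, and vanishes for $k\ge T-\ell$. Its prediction is defined by $\hat y_k(v)=\tilde y_k$ for $k\le T_0$ and $\hat\alpha(q)\hat y_k(v)=\hat\beta(q)v_k$ for $k>T_0-N$. Apply an allowed $v$ which minimizes $\max_{T-\ell\le k\le T}|\hat y_k(v)|$.

4. *Testing.* The cycle *succeeds* if $|\tilde y_k|\le\kappa$ for $T-\ell\le k\le T$, and fails otherwise. Set $\sigma_{j+1}=\max(\sigma_j/2,h)$ after a success and $\sigma_{j+1}=\Lambda\sigma_j$ after a failure.

Steps 2 and 3 are convex programs of fixed size. Their minima exist: $\hat\alpha$ and $v$ range over compact sets, and each column of each coefficient of $\hat\beta$ occurs alone in one residual. Any minimizer may be used.

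From now on the controller is *tuned*: first $K$ is taken large, then $\ell$ large, then $\delta$ small. These choices depend only on $(m,N,\zeta)$. The letter $c$ denotes constants, at least one, which depend only on $(m,N,\zeta)$ and on $K$ once it is chosen. The constants implied by $O(\delta)$ may also depend on $\ell$.

**Remark 2.** For $\nu=h=0$, the controller commutes with $(t,\sigma,u,y)\mapsto(Bt,B\sigma,Bu,B'y)$ for all $B,B'>0$. The controller of [1] is homogeneous for the output weight $r+1$. The present one is homogeneous for all output weights at once.

### B. Uniform estimates for a pure chain

Let $\Sigma=\{\omega\in\mathbb C:\operatorname{Re}\omega\le-\zeta|\omega|\}$. In a normalized time $\theta$, consider the chain
$$\xi_i'=\omega_i\xi_i+d_i(\xi_{i+1}+f_i),\quad1\le i\le n,\qquad\xi_{n+1}:=v, \tag{3}$$
where $\xi_i\in\mathbb C^m$, $n\le N$, $\omega_i\in\Sigma$, $\omega_n=0$ and $|d_i|=1+|\omega_i|$. An input is *held* if it equals a constant $v_k$ on each interval $(k,k+1)$. The point of the next lemma is that it requires no bound on the $\omega_i$.

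**Lemma 1.** There exist $c$ and $\lambda\in(0,1)$, depending only on $(m,N,\zeta)$, with the following properties. Suprema are taken over the time interval concerned.

(i) $\sup_{[0,\theta]}|\xi|\le c(1+\theta)^N(|\xi(0)|+\sup|v|+\sup|f|)$.

(ii) If $f=0$, every $\xi(0)$ admits a complex held input such that $|\xi(k)|+|v_k|\le c\lambda^k|\xi(0)|$ for all $k\ge0$.

(iii) For every integer $k\ge1$,
$$|\xi(k)|\le c\lambda^k|\xi(0)|+c\Big(\max_{1\le i\le k}|\xi_1(i)|+\sup|v|+\sup|f|\Big).$$

(iv) If $f=0$ and $v$ is held, then $\alpha(q)\xi_1(k)=\beta(q)v_k$, where $\alpha(q)=q^{N-n}\prod_i(q-e^{\omega_i})$. The scalar polynomial $\beta$ has degree less than $N$, and its largest coefficient has modulus in $[1/c,c]$.

**Proof of Lemma 1.** The equations act componentwise, so we may take $m=1$. Since $|d_i|\int_0^\theta e^{t\operatorname{Re}\omega_i}dt\le\theta+1/\zeta$, we have
$$\sup|\xi_i|\le|\xi_i(0)|+(\theta+1/\zeta)(\sup|\xi_{i+1}|+\sup|f|).$$
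Downward induction gives (i).

Write (3) as $\xi'=\mathcal D(A\xi+e_nv+f)$, with $\mathcal D=\operatorname{diag}(d_i)$ and $A=\operatorname{diag}(\omega_i/d_i)+J_n$. For $f=0$ and a held input,
$$\xi(k+1)=F\xi(k)+\Phi e_nv_k,\qquad\Phi=\int_0^1e^{\theta\mathcal DA}\mathcal D\,d\theta,\qquad F=e^{\mathcal DA}=I+\Phi A.$$

The matrix $A$ is uniformly bounded. So is $\Phi$, by (i) applied to constant $f$. Moreover, $\Phi$ is upper triangular, and its diagonal entries have modulus $(1+|\omega_i|)\,|e^{\omega_i}-1|/|\omega_i|$, read as $1$ at $\omega_i=0$. This function of $\omega_i$ is continuous and positive on $\Sigma$ and tends to $1$ at infinity. It is therefore bounded below. Hence the pairs $(A,\Phi)$ have a compact closure $\mathcal K$ on which $\Phi$ is invertible.

Take any point of $\mathcal K$. The matrix $F=I+\Phi A$ is triangular, with diagonal entries in the compact set $e^\Sigma\cup\{0\}$. It has the eigenvalue $1$, and its other eigenvalues lie in the open unit disc. The matrix $A$ is bidiagonal with ones above the diagonal. Consequently $[F-I,\ \Phi e_n]=\Phi[A,\ e_n]$ has rank $n$, and $(F-I)\xi=0$ together with $\xi_1=0$ implies $\xi=0$. By the Hautus test, $(F,\Phi e_n,e_1^T)$ is stabilizable and detectable.

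Choose $H_1,H_2$ such that $F+\Phi e_nH_1$ and $F+H_2e_1^T$ are Schur stable. Their strict quadratic Lyapunov inequalities persist in a neighborhood of the point. A finite cover of $\mathcal K$ thus provides, at every point, gains such that
$$|H_1|+|H_2|\le c,\qquad|(F+\Phi e_nH_1)^k|+|(F+H_2e_1^T)^k|\le c\lambda^k.$$
The feedback $v_k=H_1\xi(k)$ gives (ii).

By (i), $\xi(i+1)=F\xi(i)+\pi_i$ with $|\pi_i|\le c(\sup|v|+\sup|f|)$. For $i\ge1$, rewrite this as
$$\xi(i+1)=(F+H_2e_1^T)\xi(i)-H_2\xi_1(i)+\pi_i.$$
Summing a geometric series gives (iii).

The identity in (iv) follows from the Cayley–Hamilton theorem, with $\beta(q)=\alpha(q)e_1^T(qI-F)^{-1}\Phi e_n$. This polynomial depends continuously on the point of $\mathcal K$. If it vanished somewhere, the eigenvalue $1$ would be uncontrollable or unobservable there, which we have excluded. Compactness gives the bounds. ∎

### C. Stabilization of a perturbed chain: case of exact measurements

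We first put (1) in the form (3). Let $r'=r+\deg b$. Set $P_i=D$ for $i\le r$. For $r<i<n$, let $P_i=1+\mu_iD$ run first through the factors of $b$ and then through those of $a$. The state $x\in(\mathbb C^m)^n$ is defined by
$$x_i=\Gamma^{-1}P_{i-1}\cdots P_1\bar z\quad(i\le r'),\qquad x_i=P_{i-1}\cdots P_{r'+1}(p+\Gamma^{-1}\varphi)\quad(r'<i<n),\qquad x_n=u-w.$$

For $\sigma>0$ and $\tau=\min(\sigma,\bar\tau)$, let $g_i=\tau$ for $i\le r$ and $g_i=\tau/(\tau+|\mu_i|)$ for $r<i<n$. Define
$$W_i(\sigma)=M\sigma\,g_i\cdots g_{n-1},\qquad\|x\|_\sigma=\max_i\frac{|x_i|}{W_i(\sigma)}.$$
Without lags and for $\nu=0$, these are the usual dilations of weights $(r+1,\dots,1)$. A lag is weighted like an integrator when $\tau\ll|\mu_i|$ and like a static gain when $\tau\gg|\mu_i|$. Multiplying $\sigma$ by $B\ge1$ multiplies each $g_i$ by a factor in $[1,B]$, so
$$B^{-N}\|x\|_\sigma\le\|x\|_{B\sigma}\le B^{-1}\|x\|_\sigma. \tag{4}$$

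**Lemma 2.** Let the errors have level $s\le\bar\tau$.

(i) For $\sigma\ge s$ and any $t^\circ\ge0$, the functions $\xi_i(\theta)=x_i(t^\circ+\tau\theta)/W_i(\sigma)$ solve a chain (3) with $\omega_1=0$, $d_1=1$ and $v=\tau\dot u/(M\sigma)$. Its transfer function from $v$ to $\xi_1$ is real, and
$$|f|\le\delta(|\xi|+1),\qquad|\eta|\le\delta W_1(\sigma),\qquad|\Gamma(t)^{-1}\Gamma(t')-I|\le e^{\delta|t-t'|/\tau}-1. \tag{5}$$

(ii) For $0\le i\le r$, we have $|\Gamma^{-1}z^{(i)}|\le Ms^{r+1-i}G_a(s)(\|x\|_s+\delta)$.

**Proof of Lemma 2.** Let $E_i=\Gamma^{-1}\dot\Gamma$ for $i\le r'$ and $E_i=0$ otherwise. Put $x_i^+=x_{i+1}$ for $i<n-1$ and $x_{n-1}^+=x_n+\varepsilon$. By (1), $P_i(\Gamma x_i)=\Gamma x_i^+$ for $i\le r'$, and $P_ix_i=x_i^+$ for $r'<i<n$. Thus
$$\dot x_i+E_ix_i=x_i^+\quad(i\le r),\qquad\mu_i(\dot x_i+E_ix_i)=x_i^+-x_i\quad(r<i<n),\qquad\dot x_n=\dot u-\dot w.$$
Since $W_i=g_iW_{i+1}$, this is (3) with $(\omega_i,d_i)=(0,1)$ for $i\le r$ and $i=n$, and otherwise
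$$\omega_i=-\tau/\mu_i,\qquad d_i=(\tau+|\mu_i|)/\mu_i.$$
The transfer function is real because the nonreal $\mu_i$ come in conjugate pairs.

The forcing $f_i$ equals $-\tau E_i\xi_i/d_i$, plus $\varepsilon/(M\sigma)$ if $i=n-1$, minus $\tau\dot w/(M\sigma)$ if $i=n$. The first two bounds in (5) follow from $\nu\tau\le\delta$, $L=\delta M$ and (2). The third is Gronwall's inequality.

For (ii), take $\sigma=\tau=s$. For $0\le i\le r$ and $r\le l\le r'$, put
$$\Xi_{i,l}=W_1^{-1}g_{r+1}\cdots g_l\,\Gamma^{-1}(sD)^iP_{r+1}\cdots P_l\bar z.$$
Then $\Xi_{i,r}=x_{i+1}/W_{i+1}$ for $i<r$, and $\Xi_{r,l}=x_l^+/W_{l+1}$. These terms are bounded by $\|x\|_s+\delta$. The others satisfy
$$\Xi_{i,l}=g_l\,\Xi_{i,l-1}+(g_l\mu_l/s)\,\Xi_{i+1,l-1},$$
where the moduli of the two coefficients add up to one. By induction on $l$, they obey the same bound. The case $l=r'$ is the claim. ∎

Write $X_j=\|x(t_j)\|_{\sigma_j}$.

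**Proposition 1.** Let the errors have level $s\le\bar\tau$, and let $\sigma_j\ge s$. Then:

(a) $\|x(t)\|_{\sigma_j}\le c\ell^N(X_j+1)$ during cycle $j$;

(b) $X_{j+1}\le\ell^{-3N}(X_j+1)$, whether the cycle succeeds or fails;

(c) if $X_j\le1$, the cycle succeeds.

**Proof of Proposition 1.** Use Lemma 2 with $t^\circ=t_j$ and $\sigma=\sigma_j$, and write $X=X_j$. We may assume $T\le3\ell$.

*Proof of (a).* Lemma 1(i) and (5) give
$$\sup|\xi|\le c\ell^N(X+K+\delta\sup|\xi|+\delta).$$
For small $\delta$ we absorb the term in $\sup|\xi|$ and obtain (a). The same argument on $[0,T_0]$ gives $|\xi|\le c(X+1)$ there.

*Proof of (b).* After a failure, (a) and (4) give $X_{j+1}\le c\ell^{-4N}(X+1)$.

To treat a success, introduce the real vectors $\psi_k=W_1^{-1}\Gamma(t_j)^{-1}y_k$. By (5) and (a),
$$\sup|f|+\max_k|\psi_k-\xi_1(k)|=(X+1)\,O(\delta). \tag{6}$$
The matrix $Y$ is invertible exactly when $\sum_{k\le T_0}\psi_k\psi_k^T$ is. In that case $\tilde y_k=R\psi_k$ with $R=W_1Y^{-1}\Gamma(t_j)$. Since $\sum_{k\le T_0}\tilde y_k\tilde y_k^T=I$,
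$$R^{-1}R^{-T}=\sum_{k\le T_0}\psi_k\psi_k^T. \tag{7}$$
In particular $|R^{-1}|\le c(X+1)$. A success therefore implies $|\psi_k|\le c\kappa(X+1)$ for $T-\ell\le k\le T$. On that interval $v=0$, so Lemma 1(iii), (a) and (6) give
$$|\xi(T)|\le\big(c\ell^N\lambda^\ell+c\kappa+O(\delta)\big)(X+1)\le c\kappa(X+1).$$
As $\sigma_{j+1}\ge\sigma_j/2$, (4) again yields $X_{j+1}\le c\ell^{-4N}(X+1)$. This proves (b) for large $\ell$.

*Proof of (c).* Let $X\le1$. For a held input $v$, let $\xi^0(\cdot\,;v)$ solve (3) with $f=0$ and initial state $\xi(0)$. Put $\psi_k^0(v)=\operatorname{Re}\xi_1^0(k;v)$. For allowed $v$ and $k\le T_0$, this vector does not depend on $v$. The polynomials $\alpha,\beta$ of Lemma 1(iv) are real, so
$$\alpha(q)\psi_k^0(v)=\beta(q)v_k \tag{8}$$
for real $v$. For the input actually applied, (6) and Lemma 1(i) give
$$\psi_k-\psi_k^0(v)=O(\delta),\qquad0\le k\le T. \tag{9}$$

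*Step 1: the normalization is well conditioned.* For $k=2Ni-l$ with $1\le i\le m$ and $0\le l<N$, the right-hand side of (8) is $\beta_le_i$. By Lemma 1(iv), every real unit vector $\chi$ therefore satisfies $\max_{k\le T_0}|\chi^T\psi_k^0|\ge1/c$. For small $\delta$, (9) and (7) show that $Y$ is invertible and $|R|\le c$.

*Step 2: the fitted model predicts well.* We claim that every allowed $v$ satisfies
$$\hat y_k(v)-R\psi_k^0(v)=O(\delta),\qquad0\le k\le T. \tag{10}$$
The roots of $\alpha$ lie in the closed unit disc, so $(\alpha,\beta R)$ competes in the fitting step. Its residual is $O(\delta)$ by (8) and (9). The residual of $(\hat\alpha,\hat\beta)$ is no larger. Hence
$$\pi_k:=\hat\alpha(q)R\psi_k^0(v)-\hat\beta(q)v_k$$
is $O(\delta)$ for $k\le T_0-N$. By (8), for $0\le k\le T-2N$,
$$\alpha(q)\pi_k=\Delta(q)v_k,\qquad\Delta:=\hat\alpha\beta R-\alpha\hat\beta,\qquad\deg\Delta<2N. \tag{11}$$

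Take $k=2Ni-l$ with $0\le l<2N$. The right-hand side of (11) is then $\Delta_le_i$, while the left-hand side involves only indices at most $T_0-N$. So all coefficients of $\Delta$ are $O(\delta)$. Since $\alpha$ is monic with bounded coefficients, (11) gives recursively $\pi_k=O(\delta)$ for all $k\le T-N$.

Finally, $R\psi_k^0(v)-\hat y_k(v)$ is $O(\delta)$ for $k\le T_0$, and its image under $\hat\alpha(q)$ equals $\pi_k$ for $k>T_0-N$. Since $\hat\alpha$ is also monic with bounded coefficients, (10) follows.

*Step 3: a good allowed input exists.* The probing input is bounded by one, so $|\xi^0(T_0)|$ is bounded in terms of $(m,N,\zeta)$ alone. From that state, apply the input of Lemma 1(ii) for $\ell$ steps, and then zero. This input also has a bound depending only on $(m,N,\zeta)$, and **we take $K$ at least equal to that bound**. Its real part $v^*$ is then allowed. Since the transfer function is real, passing to the real part of the input leaves $\operatorname{Re}\xi_1^0$ unchanged. By Lemma 1(i) and (ii),
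$$|\psi_k^0(v^*)|\le c\ell^N\lambda^\ell,\qquad T-\ell\le k\le T.$$

Let $v$ be the applied input, and take maxima over $T-\ell\le k\le T$. By (9), (10) and the optimality of $v$,
$$\max|\tilde y_k|\le\max|\hat y_k(v)|+O(\delta)\le\max|\hat y_k(v^*)|+O(\delta)\le c\ell^N\lambda^\ell+O(\delta).$$
This is at most $\kappa$ for $\ell$ large and then $\delta$ small. ∎

**Theorem 1.** Let $h=0$ and $\varepsilon=\eta=0$. For every admissible plant and every initial condition, the times $t_j$ converge to a finite limit $t_*$. The control is Lipschitz on $[0,t_*)$, and $z,\dot z,\dots,z^{(r)}$ and $u-w$ tend to zero as $t\to t_*$.

**Proof of Theorem 1.** The errors have every positive level, so Proposition 1 applies to all cycles. By (b), $X_j\le1$ from some index on. By (c), all later cycles succeed. The scales are then halved at each cycle, so the durations are summable and $\dot u$ is bounded. Now apply (a) and Lemma 2(ii) with $s=\sigma_j\to0$, and note that $W_n(\sigma_j)=M\sigma_j$. ∎

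### D. Stabilization of a perturbed chain: general case

The controller does not know the level of the errors. It may therefore reach scales at which its data, its model and its test are dominated by noise. The next estimate controls these phases. Set $P=\ell^{3N}/8$ and $\bar s=\bar\tau/\ell^2$.

**Proposition 2.** Let the errors have level $s\le\bar s$. If all cycles in $[t_j,t_{j'}]$ have scale at most $s$, then on this interval
$$\|x(t)\|_s\le P\Big(2^{-(t-t_j)/(Ps)}\|x(t_j)\|_s+1\Big). \tag{12}$$

**Proof of Proposition 2.** We observe the motion at the larger scale $S=\ell^2s\le\bar\tau$. Choose an integer $k_0\ge1$ such that $c\lambda^{k_0}\le1/4$ in Lemma 1(iii). Consider a block $[t^\circ,t^\circ+k_0S]\subset[t_j,t_{j'}]$. Use Lemma 2 with $\sigma=S$, and put $Z=|\xi(0)|$. Since $|\dot u|\le KM$ in these cycles, we have $|v|\le K$. By Lemma 1(i) and (5), on the block,
$$|\xi|\le c(Z+1),\qquad|\xi_1'|=|\xi_2+f_1|\le c(Z+1). \tag{13}$$

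Fix $1\le i\le k_0$ and let $t'=t^\circ+iS$. For large $\ell$, the interval $[t'-4Ts,t']$ lies in the block. Each cycle lasts at most $Ts$, so the cycles contained in this interval have total length at least $2Ts$. If they all failed, their lengths would grow geometrically with ratio $\Lambda\ge2$, and the total would be less than $2Ts$. So one of them succeeds.

Let $t''$ be the end of that cycle. Since $\sum_{k\le T_0}\tilde y_k\tilde y_k^T=I$, its samples satisfy
$$y_T=\sum_{k\le T_0}(\tilde y_k^T\tilde y_T)\,y_k,\qquad|\tilde y_k^T\tilde y_T|\le\kappa.$$
Multiply by $W_1(S)^{-1}\Gamma(t'')^{-1}$ and use (5) and (13). This gives
$$|x_1(t'')|/W_1(S)\le c\kappa(Z+1)+\delta.$$
Since $(t'-t'')/S\le12/\ell$, the second bound in (13) yields
$$|\xi_1(i)|\le c(\kappa+\ell^{-1}+\delta)(Z+1).$$

For $\ell$ large and $\delta$ small, Lemma 1(iii) now gives
$$|\xi(k_0)|\le Z/4+c(\kappa+\ell^{-1}+\delta)(Z+1)+cK\le Z/2+c.$$
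Iterate over consecutive blocks, and use the first bound of (13) on the last, incomplete one. We obtain
$$\|x(t)\|_S\le c\big(2^{-(t-t_j)/(k_0S)}\|x(t_j)\|_S+1\big).$$
By (4), $\|x\|_S\le\|x\|_s\le\ell^{2N}\|x\|_S$. Hence (12) holds as soon as $P\ge\max(c\ell^{2N},k_0\ell^2)$, which is true for large $\ell$. ∎

For $t_j\le t<t_{j+1}$, define the *size* of the closed loop by
$$\varrho(t)=\min\{\sigma\ge\sigma_j:\ \|x(t)\|_\sigma\le1\}.$$
It plays the role of a homogeneous norm. By (4),
$$\varrho(t)\le\sigma\max(1,\|x(t)\|_\sigma)\quad\text{for every }\sigma\ge\sigma_j. \tag{14}$$

**Theorem 2.** There exist a constant $C$ and a nondecreasing function $\Theta$, depending only on $(m,N,\zeta)$, with the following property. Take any admissible plant, any initial condition and $h>0$, and let the errors have level $s\le\bar s$. Put $\varrho_0=\max(\varrho(0),s)$ and $\Theta_0=\Theta(\nu\varrho_0)$. Then:

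(i) for all $t\ge0$, $\varrho(t)\le\Theta_0\varrho_0$ and $|\dot u|\le\Theta_0L$;

(ii) for all $t\ge\Theta_0\varrho_0$,
$$|\Gamma^{-1}z^{(i)}|\le CL\,s^{r+1-i}G_a(s)\quad(0\le i\le r),\qquad|u-w|\le CLs,\qquad|\dot u|\le CL. \tag{15}$$

When $\nu=0$, there is no restriction on $s$ and $\Theta_0$ is a constant.

**Proof of Theorem 2.** We first prove the following statement.

*Claim. There is a nondecreasing function $\Psi$ such that, if $s\le s'\le\bar s$, $B\ge1$ and $\varrho(t_j)\le Bs'$, then some $j'>j$ satisfies*
$$t_{j'}-t_j\le\Psi(B)s',\qquad\sup_{[t_j,t_{j'}]}\varrho\le\Psi(B)s',\qquad\varrho(t_{j'})\le\Lambda s'.$$

The errors have level $s'$. Call a cycle *fine* if its scale is at most $s'$, and *coarse* otherwise. Starting at $t_j$, group the cycles into rounds. A round is a possibly empty run of fine cycles followed by one coarse cycle. Let $Z_i$ be the value of $\|x\|_{\max(\sigma,s')}$ after $i$ rounds, where $\sigma$ is the scale of the next cycle. By (4), $Z_0\le B^N$.

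By Proposition 2 and (4), the coarse cycle of round $i+1$ starts with $X\le P(Z_i+1)$. Since $\ell^{-3N}=1/(8P)$, Proposition 1(b) gives
$$Z_{i+1}\le\frac{P(Z_i+1)+1}{8P}\le\frac{Z_i}8+\frac14.$$
So $Z_i\le B^N$ for all completed rounds. There is also $i_0\ge1$, depending only on $B$ and $N$, such that $Z_{i_0}\le1$ if $i_0$ rounds are completed. We distinguish two cases.

*Case 1: in one of the first $i_0$ rounds, a fine cycle ends at least $PNs'\log_2B$ after the round began.* This includes the case of an infinite fine run, because every cycle lasts at least $Th$. Stop at the end of the first such cycle. By (12), $\|x\|_{s'}\le2P\le\Lambda$ there, and the next scale is at most $\Lambda s'$. By (4), $\varrho\le\Lambda s'$.

*Case 2: otherwise.* Then $i_0$ rounds are completed and $Z_{i_0}\le1$. By Proposition 1(b) and (c), as long as the following cycles are coarse, they succeed and preserve $X\le1$. Since $h\le s'$, the scale decreases geometrically until it is at most $s'$. Stop at that moment. Then $\varrho\le s'$.

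In both cases, we have met at most $i_0$ fine runs, each lasting at most $(PN\log_2B+T)s'$, at most $i_0$ coarse cycles ending a round, and at most one geometric descent. All scales are at most $\Lambda^{i_0+1}Bs'$. This bounds the elapsed time by a function of $B$ times $s'$. The bound on $\varrho$ follows from (12), Proposition 1(a), $Z_i\le B^N$ and (14). The claim is proved.

Now set
$$s_0=\min(\bar s,\varrho_0),\qquad s_i=\max(s,2^{-i}s_0),\qquad B_0=\max(2\Lambda,\ \ell^2\nu\varrho_0/\delta).$$
Then $\varrho(0)\le B_0s_0$. Apply the claim with $(s',B)=(s_0,B_0)$, and then successively with $(s_i,2\Lambda)$ for $i\ge1$. This is legitimate because $\Lambda s_{i-1}\le2\Lambda s_i$. Each application covers at least one cycle, so together they cover $[0,\infty)$.

It follows that $\varrho\le\Psi(B_0)s_0$ at all times. The applications preceding the first $i\ge1$ with $s_i=s$ take a total time of at most $2\Psi(B_0)s_0$. From then on, $\varrho\le\Psi(2\Lambda)s$, so $\|x\|_s$ is bounded by a constant, by (4). Lemma 2(ii) and $W_n(s)=Ms$ give the first two bounds in (15). The bounds on $\dot u$ follow from $|\dot u|\le KM\max(1,\varrho/\bar\tau)$. ∎

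An ideal sliding motion is classically understood as a limit of real motions when the imperfections of sampling and measurement vanish [2]. In the next statement the lags do not vanish in this limit.

**Corollary 1 (no chattering).** Fix an admissible plant and an initial condition, including $\sigma_0$. Consider any sequence of closed-loop motions with $h>0$ whose error levels tend to zero. Then $(u,z)$ converges locally uniformly along a subsequence. Every limit is a motion of (1) with $\varepsilon=0$ and a Lipschitz control, and it satisfies
$$z(t)=0,\qquad u(t)=w(t)\qquad\text{for all }t\ge\Theta(\nu\varrho(0))\,\varrho(0).$$

**Proof of Corollary 1.** For small levels, $\varrho_0=\varrho(0)$. By Theorem 2(i), the controls are then uniformly Lipschitz, and the Arzelà–Ascoli theorem applies. The plant is linear in its input, so the states converge with the controls. It remains to let $s\to0$ in (15). ∎

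**Remark 3.** If all time constants have modulus at most $\mu_0$, the weights $W_i(\sigma_0)$ are bounded below independently of the plant. By (14), the settling time and the Lipschitz constant of $u$ are then uniform over bounded sets of initial states $x(0)$. These bounds do not degenerate when some time constants tend to zero, although the relative degree changes in that limit.

### E. Optimality of the accuracy among all causal controllers

Let $\nu=0$, so that $\Gamma$ is constant. Suppose that:

- $y$ is available only at the multiples of $h>0$;
- the noise satisfies $|\eta|\le\bar\eta$;
- the actuator receives $u(t-h_d)$, where $h_d\ge0$ and $u(t)=u(0)$ for $t<0$.

Let $s$ be the least number such that
$$s\ge\max(h,h_d),\qquad Ls^{r+1}G_a(s)G_b(s)\ge\bar\eta.$$
A *causal controller* is any deterministic rule which produces a locally bounded measurable $u(t)$ from the samples taken up to time $t$. Fix $r,a,b,\Gamma$ and the initial state of (1). The worst-case accuracy of a controller is
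$$\mathcal A_i=\sup_{\varphi,\eta}\ \limsup_{t\to\infty}|\Gamma^{-1}z^{(i)}(t)|,\qquad0\le i\le r,$$
where $\varphi$ is as in Definition 1 and $|\eta|\le\bar\eta$.

**Theorem 3.** There is a constant $C$, depending only on $(m,N,\zeta)$, such that every causal controller satisfies
$$\mathcal A_i\ge C^{-1}L\,s^{r+1-i}G_a(s),$$
even if it is designed with knowledge of $r,a,b,\Gamma,h_d,\bar\eta$ and the initial state. The controller of Definition 2, with $\sigma_0/h$ a power of two, uses none of these data and satisfies
$$\mathcal A_i\le CL\,s^{r+1-i}G_a(s).$$

**Proof of Theorem 3.** *Upper bound.* All scales are $h$ times a power of two, so the controller reads only available samples. Since $\nu=0$, we have $|\dot u|\le KM$. The delay is thus an input error $\varepsilon(t)=u(t-h_d)-u(t)$ with $|\varepsilon|\le KMh_d$. The errors have level $Ks/\delta$. Theorem 2 gives the bound, because $G_a(Bs)\le B^NG_a(s)$ for $B\ge1$.

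*Lower bound.* As in [8], [9], we use mirrored perturbations which the controller cannot distinguish in time. Fix a nonzero real function $\chi\in C_c^\infty(0,1)$ with $|\chi^{(l)}|\le1$ for $0\le l\le N$. Choose disjoint intervals $[\theta_k,\theta_k+s]$, with $\theta_k$ increasing multiples of $h$. For signs $\epsilon_k=\pm1$, put
$$\Delta_k(t)=Ls^{r+1}G_a(s)G_b(s)\,\chi\Big(\frac{t-\theta_k}s\Big)e_1,\qquad\Delta=\sum_k\epsilon_k\Delta_k,\qquad\varphi=\Gamma\,b(D)D^r\Delta.$$

For each lag,
$$\frac{s}{s+|\mu|}(1+\mu D)=g+g'sD,\qquad|g|+|g'|=1. \tag{16}$$
Therefore $s^{r+1}G_a(s)G_b(s)\,a(D)b(D)D^{r+1}$ is a polynomial in $sD$, of degree at most $N$, whose coefficients have absolute sum at most one. It follows that $|\dot w|\le L$, so $\varphi$ is admissible. For a given actuator input, this perturbation adds $\Gamma\Delta$ to $\bar z$ and $\Gamma b(D)\Delta$ to $z$.

We choose the noise so that the actuator input on $[0,\theta_k+s]$ does not depend on $\epsilon_k,\epsilon_{k+1},\dots$ At least one of the following cases holds.

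- If $s=h$, take $\eta=0$. Then $\Delta$ vanishes at all sampling times, so the samples do not depend on the signs.
- If $Ls^{r+1}G_a(s)G_b(s)=\bar\eta$, take $\eta=-\Delta$. Again the samples do not depend on the signs.
- If $s=h_d$, take $\eta=0$. The actuator input up to time $\theta_k+s$ is determined by the samples taken up to time $\theta_k$.

By (16), $s^iG_b(s)D^ib(D)=Q(sD)$, where $Q$ belongs to a compact set of nonzero polynomials depending only on $N$. A nonzero differential operator with constant coefficients cannot annihilate $\chi$, which has compact support. By compactness, at some point of the $k$-th interval,
$$|D^ib(D)\Delta_k|\ge c^{-1}Ls^{r+1-i}G_a(s).$$
At that point, $\Gamma^{-1}z^{(i)}$ is the sum of $\epsilon_kD^ib(D)\Delta_k$ and of a vector depending only on the earlier signs. For one value of $\epsilon_k$, its norm is at least $|D^ib(D)\Delta_k|$. Choosing the signs recursively proves the lower bound. ∎

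**Remark 4.** The upper bound extends to an additional stable filter of unit static gain at the input, initially at rest at $u(0)$. If its impulse response $g$ satisfies $\int_0^\infty t|g(t)|\,dt\le h_d$, it produces an input error of at most $KMh_d$. Actuator zeros, lags in excess of $N$, and lags for which $\varphi$ is not smooth enough can all be put in this filter. They then cost no more than a delay, which is the classical estimate of [12].

## III. Example

Take the fourth order system simulated in [1],
$$z^{(4)}=\gamma(t)p+\sin t,\qquad\gamma(t)=3+\tfrac12\sin(t/2),$$
and drive it through the actuator $(1+\mu D)^2p=u$, with $\mu\in[0,1]$ unknown. Only $z$ is measured.

We have $|\dot\gamma/\gamma|\le0.1$ and $|1/\gamma|\le0.4$, and the first three derivatives of $1/\gamma$ are bounded by $0.04$. By the Leibniz rule, the first three derivatives of $\sin t/\gamma(t)$ are bounded by $0.68$. Hence $|\dot w|\le0.68(1+\mu)^2<3$. All these plants are admissible with $m=1$, $N=7$, $\zeta=1$, $L=3$ and $\nu=0.1$.

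For small $h$ and a small noise bound $\bar\eta$, Theorem 2 gives, after a finite time,
$$|z|\le C\max\Big(\bar\eta,\ \frac{h^7}{(h+\mu)^2}\Big),$$
with $C$ independent of $\mu$, $h$ and $\bar\eta$. For $\mu=0$ this is the usual fifth order accuracy of a HOST controller. For fixed $\mu>0$ the error tends to zero with $h$ and $\bar\eta$, whereas the classical guarantee stops at order $\mu^5$. The same controller, without retuning, also stabilizes the plant if $\gamma$ is replaced by $-\gamma$ or if the chain is shortened.

## IV. Conclusion

Chattering caused by unknown lags is not a necessary price of exact finite-time rejection. One output feedback with Lipschitz control is exact on all chains of integrators with lags of bounded total order and damping bounded below, whatever the relative degree and the input matrix. For a constant input matrix, the only remaining sources of error are sampling, delay and noise. Their effect is given, up to a constant factor, by $Ls^{r+1}G_a(s)$.

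Two questions are left open. The first is whether exactness, with the same uniformity, extends to parasitic dynamics with stable zeros. The second is to obtain tuning constants of practical size, since the proof establishes only that suitable constants exist.
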